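\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}\sigma}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dtau}{\,{\rm d}\tau}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[Sharp Robin spectral stability]{Sharp Spectral Stability for the Robin Laplacian under Arbitrary Domain Perturbations}
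\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Laplacian with a positive Robin parameter under perturbations of the domain on which no geometric or topological restriction is placed. We characterize the perturbations under which the eigenelements converge. We also expand all eigenvalues to first order, with constants independent of the regularity of the perturbed set and of the number and shape of its holes. Near the ball, we prove that the deficit $\delta$ in the Bossel--Daners inequality controls the whole spectrum: each eigenvalue moves by $O(\sqrt\delta)$, while simple eigenvalues and sums over clusters move by $O(\delta)$. Both exponents are optimal, and the estimates persist in the Dirichlet limit.
\end{abstract}

\maketitle

{\footnotesize {\bf Keywords.} Robin eigenvalues, spectral stability, Hadamard formula, perforated domains, quantitative Faber--Krahn inequality.}

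\section{Introduction}
Let $N\ge2$ and $\alpha>0$. We call $D\subset\R^N$ \emph{admissible} if it is nonempty, bounded and open, with Lipschitz boundary. On such a set, which need not be connected, we consider the problem
\begin{equation}\label{robin}
\begin{cases}
-\Delta u=\la u,&\text{in }D,\\
\partial_\nu u+\alpha u=0,&\text{on }\partial D,
\end{cases}
\end{equation}
with eigenvalues $\la_1(D,\alpha)\le\la_2(D,\alpha)\le\dots$; we omit $\alpha$ when it is understood. Given a reference domain $\Omega$, we ask when the eigenelements of $D$ are close to those of $\Omega$, and by how much the eigenvalues differ. The Lipschitz assumption only serves to define \eqref{robin}. None of our constants depends on the Lipschitz character of $D$, which may have any number of holes, thin slits, tentacles or small components.

Our starting point is the work of Felli, Roychowdhury and Siclari \cite{FRS}, where $D$ is obtained from $\Omega$ by removing one hole $x_0+\e\overline\Sigma$ of fixed shape. They show that a simple eigenvalue with normalized eigenfunction $u$ moves by $\alpha\mathcal H^{N-1}(\partial\Sigma)u(x_0)^2\e^{N-1}$ to leading order, and they also treat the case $u(x_0)=0$. As in the Neumann case \cite{FLO}, the proofs rely on uniformly bounded extension operators, which do not exist for general perturbations.

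Under Dirichlet conditions no such restriction is needed, since capacity governs both stability and its rate, see \cite{RT,Courtois,AFHL}. For the Robin problem the picture is less complete. Sufficient conditions for stability, and examples in which the boundary condition changes in the limit, go back to Dancer and Daners \cite{DD}. Bucur, Giacomini and Trebeschi \cite{BGT} obtained stability for sets converging in the Hausdorff complementary topology with converging perimeters. Rates are known within uniformly Lipschitz classes \cite{BL}.

The question has a particularly strong form when $\Omega$ is the unit ball $B$. By the Bossel--Daners inequality \cite{Bossel,Daners,BD}, if $|D|=|B|$ then
\begin{equation}\label{delta}
\delta:=\la_1(D,\alpha)-\la_1(B,\alpha)\ge0,
\end{equation}
with equality only for balls. One may then hope to control every eigenvalue by $\delta$ alone. In the Dirichlet case, the deficit controls the square of the asymmetry \cite{BDV} and of the distance between the ground states \cite{AKN}. Estimates for higher eigenvalues with non-optimal exponents were given in \cite{BC,MP}. The optimal exponents were found by Bucur, Lamboley, Nahon and Prunier \cite{BLNP}, whose linear estimate rests on the regularity theory for a vectorial free boundary problem. In the Robin case the asymmetry estimate is due to Bucur, Ferone, Nitsch and Trombetti \cite{BFNT}, but we know of no corresponding bound for the higher eigenvalues.

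We first give a necessary and sufficient geometric condition for stability (Theorem \ref{t:stab}). We then prove Hadamard's formula for arbitrary perturbations of a smooth domain (Theorem \ref{t:had}), and find the leading term produced by an arbitrary system of holes (Theorem \ref{t:holes}). Our main quantitative result, Theorem \ref{t:ball}, is the sharp control of the spectrum by $\delta$. It is uniform as $\alpha\to+\infty$, so it also yields the exponents of \cite{BLNP}, though not their explicit dependence on the index. The only deep ingredient of its proof is the strong isoperimetric inequality of Fusco and Julin \cite{FJ}.

Section \ref{s:main} contains the statements. Section \ref{s:prel} provides a compactness lemma which replaces extension operators, and proves the stability criterion. The expansions are derived in Section \ref{s:var}. In Section \ref{s:level} we estimate the ground state of a set with small deficit, and in Section \ref{s:ball} we pass to the higher eigenvalues. Appendix \ref{s:app} contains the abstract perturbation lemma.

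\section{Main results}\label{s:main}
We write $\sigma=\mathcal H^{N-1}$. Functions in $H^1(D)$ and their gradients are extended by zero, and the inverse $R_{D,\alpha}$ of the Robin Laplacian is accordingly regarded as an operator on $L^2(\R^N)$. For a Borel set $\Gamma\subset\partial D$, let
\[
\capa(\Gamma,D):=\inf\big\{\|1-\chi\|_{H^1(D)}^2:\ \chi\in H^1(D),\ \chi=0\ \sigma\text{-a.e. on }\Gamma\big\}.
\]
By truncation, one may require $0\le\chi\le1$.

\begin{theorem}\label{t:stab}
Let $\Omega$ be admissible and connected, and let $D_n$ be admissible sets with $\limsup|D_n|\le|\Omega|$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For some $\alpha>0$, $\la_1(D_n,\alpha)\to\la_1(\Omega,\alpha)$, and nonnegative normalized first eigenfunctions of $D_n$ converge in $L^2(\R^N)$ to that of $\Omega$.
\item For every $\alpha>0$, $R_{D_n,\alpha}\to R_{\Omega,\alpha}$ in operator norm; in particular, all eigenvalues converge.
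\item $|D_n\triangle\Omega|\to0$, and there are Borel sets $\Gamma_n\subset\partial D_n$ such that
\[
\capa(\Gamma_n,D_n)\to0\quad\text{and}\quad\limsup\sigma(\partial D_n\setminus\Gamma_n)\le\sigma(\partial\Omega).
\]
\end{enumerate}
\end{theorem}

Thus any extra boundary must split into a part of small area and a part of small capacity. Holes of vanishing total area are harmless, even if they destroy Dirichlet stability. So are holes shrinking to a point, even if their area diverges.

In the next two theorems $\alpha>0$ is fixed and $\Omega$ is a bounded domain of class $C^\infty$. Let $\{u_j\}$ be an orthonormal basis of eigenfunctions associated with $\{\la_j(\Omega)\}$, and let
\[
\la=\la_k(\Omega)=\dots=\la_m(\Omega)
\]
have multiplicity exactly $m-k+1$. The eigenvalues of a symmetric matrix $M=(M_{ij})_{k\le i,j\le m}$ are denoted by $\eta_k(M)\le\dots\le\eta_m(M)$.

Let $\rho:=\min\{\operatorname{dist}(\cdot,\partial\Omega),1\}$. Fix $\xi\in C_c^\infty(\R^N;\R^N)$ which agrees near $\partial\Omega$ with the outward gradient of the signed distance. The \emph{excess} of $D$ is
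\[
\E(D):=\int_{D\triangle\Omega}\rho\dx+\inf_{\Gamma\subset\partial D}\Big\{\capa(\Gamma,D)+\int_{\partial D\setminus\Gamma}\big(|\nu-\xi|^2+\rho^2\big)\ds\Big\}.
\]
Apart from the capacity, this is the type of relative energy used for interfaces in \cite{FHLS}. Finally, let $h$ be a bounded Lipschitz map from $\R^N$ into symmetric matrices such that
\begin{equation}\label{h}
h_{ij}=\nabla_\tau u_i\cdot\nabla_\tau u_j+(\alpha H-\alpha^2-\la)u_iu_j\quad\text{on }\partial\Omega,\qquad k\le i,j\le m,
\end{equation}
where $\nabla_\tau$ is the tangential gradient and $H=\dive\xi$ is the mean curvature.

\begin{theorem}\label{t:had}
There are $\e_0,C>0$ such that every admissible $D$ with $\E(D)\le\e_0$ satisfies
\[
\Big|\la_l(D)-\la-\eta_l\Big(\int_Dh\dx-\int_\Omega h\dx\Big)\Big|\le C\,\E(D),\qquad k\le l\le m.
\]
In particular, $|\la_l(D)-\la|\le C\,\E(D)^{1/2}$.
\end{theorem}

If $\partial D$ is the normal graph of a uniformly small Lipschitz function $\psi$, then $\E(D)\le C\|\psi\|^2_{H^1(\partial\Omega)}$, and we recover the classical shape derivative. For a small round hole of radius $\e$, both $\E(D)$ and the variation of $\la_1$ are of order $\e^{N-1}$, so the remainder cannot be improved. The next result identifies the contribution of holes.

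Fix an open set $\Omega_0\Subset\Omega$. If $K\subset\Omega_0$ is compact and $\Omega\setminus K$ is admissible, let
\[
\mathcal C_\alpha(K):=\min_{\chi\in H^1(\Omega\setminus K)}\Big\{\|1-\chi\|^2_{H^1(\Omega\setminus K)}+\alpha\int_{\partial K}\chi^2\ds\Big\}.
\]
If $\chi_K$ is the minimizer, the measure $\mu_K:=\alpha\chi_K\,\sigma|_{\partial K}$ is nonnegative and has mass $\mathcal C_\alpha(K)$.

\begin{theorem}\label{t:holes}
There are $\e_0,C>0$ such that every such $K$ with $\mathcal C_\alpha(K)\le\e_0$ satisfies
\[
\Big|\la_l(\Omega\setminus K)-\la-\eta_l\Big(\Big(\int u_iu_j\,{\rm d}\mu_K\Big)_{i,j}\Big)\Big|\le C\,\mathcal C_\alpha(K)^{1+\frac1{4N}},\qquad k\le l\le m.
\]
\end{theorem}

In particular, if $K$ shrinks to $x_0$ in any manner, a simple eigenvalue moves by $(u_k(x_0)^2+o(1))\,\mathcal C_\alpha(K)$. For the holes of \cite{FRS}, the trace estimate \cite[Proposition 3.2]{FRS} gives $\mathcal C_\alpha(K)\sim\alpha\sigma(\partial K)$, and we recover \cite[Theorem 2.2]{FRS} for $\alpha>0$.

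For the ball, no geometric information on $D$ is required.

\begin{theorem}\label{t:ball}
Let $\alpha_0>0$ and $k\ge1$. There are $\delta_0,C>0$, depending only on $N$, $k$ and $\alpha_0$, with the following property. If $\alpha\ge\alpha_0$, $D$ is admissible, $|D|=|B|$, and the deficit \eqref{delta} satisfies $\delta\le\delta_0$, then
\begin{gather}
|\la_k(D,\alpha)-\la_k(B,\alpha)|\le C\sqrt\delta,\label{half}\\
\big(\la_{k+1}(B,\alpha)-\la_k(B,\alpha)\big)\,\Big|\sum_{j=1}^k\big(\la_j(D,\alpha)-\la_j(B,\alpha)\big)\Big|\le C\delta.\label{linear}
\end{gather}
\end{theorem}

Subtracting two instances of \eqref{linear} shows that a simple eigenvalue of $B$ moves by $O(\delta)$, and so does the sum of the eigenvalues issuing from a multiple one. Both exponents are optimal, see Remark \ref{r:sharp}. The restriction $\delta\le\delta_0$ disappears if \eqref{half} is written for $1/\la_k$, because $\la_k(D,\alpha)\ge\la_1(B,\alpha_0)$. Letting $\alpha\to+\infty$ gives the same inequalities for the Dirichlet eigenvalues.

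\begin{remark}
Unlike \cite{FRS}, we need $\alpha>0$, and this is unavoidable at our level of generality. Removing a shrinking spherical shell satisfies condition (iii) of Theorem \ref{t:stab}, but isolates a small ball. Its first eigenvalue is $0$ if $\alpha=0$, and tends to $-\infty$ if $\alpha<0$. Fixing a disconnected set and letting $\alpha\to0^+$ shows that the constants in Theorem \ref{t:ball} must depend on $\alpha_0$.
\end{remark}

\section{Preliminaries}\label{s:prel}
\subsection{Functional setting}
Let
\[
q_D(f,g):=\int_D\nabla f\cdot\nabla g\dx+\alpha\int_{\partial D}fg\ds,\qquad q_D(f):=q_D(f,f).
\]
We write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|_p$ for the $L^p$ norm. If $f\in H^1(D)$, then $f^2$ and $f|f|$ belong to $BV(\R^N)$, with total variation $2\int_D|f||\nabla f|\dx+\int_{\partial D}f^2\ds$. This observation underlies the free discontinuity approach of \cite{BG}. With the Sobolev and H\"older inequalities it gives Maz'ya's inequality
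\begin{equation}\label{mazya}
\|f\|_2^2+\|f\|_{2N/(N-1)}^2\le C\,q_D(f),
\end{equation}
where $C$ depends only on $N$, an upper bound for $|D|$ and a positive lower bound for $\alpha$. If $u\ge0$ is a normalized first eigenfunction, testing with truncations of $u^{2p-1}$ gives $q_D(u^p)\le p\la_1(D)\|u^p\|_2^2$. Moser's iteration then yields
\begin{equation}\label{moser}
\|u\|_\infty\le C,
\end{equation}
where $C$ also depends on an upper bound for $\la_1(D)$.

\begin{lemma}\label{l:comp}
Let $\Omega,D_n$ be admissible, with $|D_n\triangle\Omega|\to0$. Assume that for every open $O\Subset\Omega$ there are $\chi_n\in H^1(D_n)$ such that $0\le\chi_n\le1$ and
\begin{equation}\label{H}
\int_{D_n\cap O}\big(|\nabla\chi_n|^2+(1-\chi_n)^2\big)\dx+\int_{\partial D_n\cap O}\chi_n^2\ds\to0.
\end{equation}
If $q_{D_n}(f_n)$ is bounded, then along a subsequence $f_n\to f$ in $L^2(\R^N)$, with $f\in H^1(\Omega)$ and $q_\Omega(f)\le\liminf q_{D_n}(f_n)$. Moreover, $\liminf\la_j(D_n)\ge\la_j(\Omega)$ for every $j$.
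\end{lemma}
\begin{proof}
Since $f_n|f_n|$ is bounded in $BV$, we may assume that $f_n\to f$ a.e. By \eqref{mazya} and $|D_n\setminus\Omega|\to0$, the convergence holds in $L^2$. We may also assume that $\nabla f_n\rightharpoonup G$ in $L^2$. Both $f$ and $G$ vanish outside $\Omega$.

Let $T_L$ be the truncation at $\pm L$, and let $\zeta\in C_c^1(O;\R^N)$. By the divergence theorem and \eqref{H},
\[
\int_{D_n}\dive\big(\chi_n^2T_L(f_n)\zeta\big)\dx\to0.
\]
We expand the divergence and use \eqref{H} and $|\{|f_n|\ge L\}|\le CL^{-2}$. This gives $|\int(T_L(f)\dive\zeta+G\cdot\zeta)\dx|\le C/L$. Hence $f\in H^1(\Omega)$ and $\nabla f=G$.

For $\zeta\in C_c^1(\R^N;\R^N)$ with $|\zeta|\le1$, we now have
\begin{equation}\label{lsc}
\int_{\partial D_n}f_n^2\ds\ge\int_{D_n}\dive(f_n^2\zeta)\dx\to\int_\Omega\dive(f^2\zeta)\dx=\int_{\partial\Omega}f^2\,\zeta\cdot\nu\ds.
\end{equation}
Taking the supremum over $\zeta$ proves the semicontinuity. The last claim follows from the min-max principle, on applying this to linear combinations of the first $j$ eigenfunctions of $D_n$.
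\end{proof}

\subsection{Spectral stability}
\begin{proof}[Proof of Theorem \ref{t:stab}]
Since $\la_1(\Omega)$ is simple, (ii) implies (i).

\emph{{\rm(iii)} implies {\rm(ii)}.} Choose $0\le\chi_n\le1$ vanishing on $\Gamma_n$, with $\|1-\chi_n\|_{H^1(D_n)}\to0$. Using \eqref{lsc} with $f_n=\chi_n$ and $\zeta$ supported in an open set $O\subset\R^N$, we get
\[
\liminf\int_{\partial D_n\cap O}\chi_n^2\ds\ge\sigma(\partial\Omega\cap O).
\]
The upper limit of the total masses is at most $\sigma(\partial\Omega)$, so $\chi_n^2\sigma|_{\partial D_n}$ converges weakly to $\sigma|_{\partial\Omega}$. Therefore \eqref{H} holds, and $q_{D_n}(\chi_n\psi)\to q_\Omega(\psi)$ for all $\psi\in C_c^1(\R^N)$.

Let $g_n\rightharpoonup g$ in $L^2(\R^N)$. The function $f_n=R_{D_n,\alpha}g_n$ minimizes $q_{D_n}-2(g_n,\cdot)$ and has bounded energy by \eqref{mazya}. Comparing it with $\chi_n\psi$, we see that any limit $f$ given by Lemma \ref{l:comp} minimizes $q_\Omega-2(g,\cdot)$. Thus $R_{D_n,\alpha}g_n\to R_{\Omega,\alpha}g$ strongly. As $R_{\Omega,\alpha}$ is compact, this is norm convergence.

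\emph{{\rm(i)} implies {\rm(iii)}.} Let $u_n\to u$ be the eigenfunctions. The first Robin eigenfunction of a bounded connected Lipschitz set has a positive infimum \cite{AEG}, say $u\ge3c>0$ in $\Omega$. Hence $|\Omega\cap\{u_n\le2c\}|\to0$. By the assumption on the volumes,
\begin{equation}\label{small}
|D_n\triangle\Omega|\to0\quad\text{and}\quad|D_n\cap\{u_n\le2c\}|\to0.
\end{equation}
The functions $(u_n-2c)_+$ belong to $SBV(\R^N)$ and are uniformly bounded by \eqref{moser}. Their gradients are bounded in $L^2$, and their jump sets have measure at most $\la_1(D_n)/(4\alpha c^2)$. Under these conditions, Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP} ensures that the approximate gradients converge weakly, that is, $1_{\{u_n>2c\}}\nabla u_n\rightharpoonup\nabla u$. We write
\begin{align*}
\la_1(D_n)={}&\int_{\{u_n>2c\}}|\nabla u_n|^2\dx+\int_{\{u_n\le2c\}}|\nabla u_n|^2\dx\\
&+\alpha\int_{\partial D_n}(u_n^2-c^2)_+\ds+\alpha\int_{\partial D_n}\min\{u_n^2,c^2\}\ds.
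\end{align*}
The lower limit of each term is at least the corresponding term for $u$; for the boundary terms this follows as in \eqref{lsc}, using \eqref{small}. Since the sum converges, so does each term. In particular, the second tends to $0$ and the fourth to $\alpha c^2\sigma(\partial\Omega)$. Then (iii) holds with $\Gamma_n=\partial D_n\cap\{u_n<c\}$, whose capacity is estimated with $\min\{(u_n/c-1)_+,1\}$.
\end{proof}

\section{Eigenvalue variation}\label{s:var}
In this section $a\lesssim b$ means $a\le Cb$, with $C$ independent of the perturbed set $D$. In both proofs we apply Lemma \ref{l:abs} to $\chi u_1,\dots,\chi u_m$ for a suitable $\chi$, with $\la_i=\la_i(\Omega)$ and
\[
L_i(f)=q_D(\chi u_i,f)-\la_i(\chi u_i,f).
\]
Along any sequence with $\E(D)\to0$, or with $\mathcal C_\alpha(K)\to0$, the estimates below show that $|D\triangle\Omega|\to0$ and that $\chi$ satisfies \eqref{H}. By Lemma \ref{l:comp}, the gap condition $\la_{m+1}(D)\ge\frac12(\la+\la_{m+1}(\Omega))$ therefore holds if $\e_0$ is small.

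\begin{proof}[Proof of Theorem \ref{t:had}]
Let $\e$ be small, with $\E(D)<\e^2$. Then
\[
|D\triangle\Omega|\le|\{\rho<\e\}|+\e^{-1}\int_{D\triangle\Omega}\rho\dx\lesssim\e.
\]
Take an almost optimal $\Gamma$ in $\E(D)$ and an almost optimal $\chi_0\ge0$ in $\capa(\Gamma,D)$. The function $\chi=\min\{2\chi_0,1\}$ satisfies
\begin{equation}\label{chi}
|D\cap\{\chi<1\}|+\int_D\big(|\nabla\chi|^2+|\nabla\chi|\big)\dx+\int_{\partial D}\chi^2\big(|\nu-\xi|^2+\rho^2\big)\ds\lesssim\e^2.
\end{equation}
We extend each $u_i$ to a function in $C_c^\infty(\R^N)$. Then $(\chi u_i,\chi u_j)=\delta_{ij}+O(\e)$, and Green's formula gives
\[
L_i(f)=-\int_D(\Delta u_i+\la_iu_i)\chi f\dx+\int_{\partial D}(\partial_\nu u_i+\alpha u_i)\chi f\ds+\int_D(u_i\nabla f-f\nabla u_i)\cdot\nabla\chi\dx.
\]
Here $|\Delta u_i+\la_iu_i|\lesssim\rho1_{\R^N\setminus\Omega}$ and $|\partial_\nu u_i+\alpha u_i|\lesssim|\nu-\xi|+\rho$. By \eqref{chi} and \eqref{mazya}, $|L_i(f)|\lesssim\e\,q_D(f)^{1/2}$.

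Next, $2(1-\xi\cdot\nu)=|\nu-\xi|^2+1-|\xi|^2$ and $|1-|\xi|^2|\lesssim\rho^2$. Hence \eqref{chi} gives
\[
\int_{\partial D}\chi^2u_iu_j\ds=\int_D\dive(\chi^2u_iu_j\xi)\dx+O(\e^2)=\int_D\dive(u_iu_j\xi)\dx+O(\e^2).
\]
For $k\le i,j\le m$ it follows that
\[
L_i(\chi u_j)=\int_D\tilde h_{ij}\dx+O(\e^2),\qquad\tilde h_{ij}:=\nabla u_i\cdot\nabla u_j-\la u_iu_j+\alpha\dive(u_iu_j\xi).
\]
We have $\int_\Omega\tilde h\dx=0$. The boundary condition shows that $\tilde h$ satisfies \eqref{h}, so $|h-\tilde h|\lesssim\rho$. Thus $\int_D\tilde h\dx=\int_Dh\dx-\int_\Omega h\dx+O(\e^2)$, and Lemma \ref{l:abs}(b) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holes}]
Let $D=\Omega\setminus K$, $\chi=\chi_K$, $V=1-\chi$, $\cc=\mathcal C_\alpha(K)\le1$ and $\e=\cc^{\frac12+\frac1{4N}}$. Then $0\le\chi\le1$ and
\begin{equation}\label{EL}
\int f\,{\rm d}\mu_K=\int_D(\nabla V\cdot\nabla f+Vf)\dx\quad\text{for all }f\in H^1(D).
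\end{equation}
Testing with $1$ and $\chi$ gives $\mu_K(\partial K)=\|V\|_1=\cc$.

\emph{Step 1: the potential.} The trace inequality on a fixed collar gives $\int_{\partial\Omega}V^2\ds\lesssim\cc$. Let $Z$ equal $V$ in $D$, $1$ in $K$ and $0$ elsewhere. The jump of $Z^2$ across $\partial K$ is at most $2\chi$, so $Z^2$ has total variation $O(\cc)$. Therefore
\begin{equation}\label{Z}
\|Z\|^2_{2N/(N-1)}\lesssim\cc,\qquad|K|\le|\{Z>\tfrac12\}|\lesssim\cc^{N/(N-1)}.
\end{equation}
In particular, $(\chi u_i,\chi u_j)=\delta_{ij}+O(\cc)$. Testing \eqref{EL} with $\min\{V,\tau\}$ gives $\int_{\{V<\tau\}}|\nabla V|^2\dx\le\tau\cc$, while $|\{V\ge\tau\}|\le\cc/\tau$. With $\tau=\sqrt\cc$ we obtain $\|\nabla V\|_1\lesssim\cc^{3/4}$. By interpolation,
\begin{equation}\label{V}
\|V\|_2+\|\nabla V\|_{2N/(N+1)}\lesssim\e.
\end{equation}

\emph{Step 2: the flux through the holes.} For fixed $\zeta\in C_c^1(\Omega;\R^N)$, we claim that
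\begin{equation}\label{flux}
\Big|\int_{\partial K}\chi f\,\zeta\cdot\nu\ds\Big|\lesssim\e\,q_D(f)^{1/2},\qquad\Big|\int_{\partial K}\chi^2\zeta\cdot\nu\ds\Big|\lesssim\e\sqrt\cc.
\end{equation}
Let $q_D(f)=1$. The truncation $T_L(f)$ contributes $O(L\cc)$ to the first integral. By \eqref{mazya}, the remainder contributes
\[
\int_D\dive\big(\chi(f-T_L(f))\zeta\big)\dx=O\big(L^{-\frac N{N-1}}+\sqrt\cc\,L^{-\frac1{N-1}}\big).
\]
The choice $L=\cc^{-(N-1)/(2N-1)}$ gives the bound $\cc^{N/(2N-1)}\le\e$.

For the second integral, write $\chi^2=\chi f+\psi$ with $\psi=\min\{4\chi^2,1\}$. Then $f$ is a Lipschitz function of $\chi$ and $|f|\le3\min\{\chi,V\}$. Hence $q_D(f)\lesssim\cc$, and the first estimate applies to it. Finally, by \eqref{Z},
\[
\int_{\partial K}\psi\,\zeta\cdot\nu\ds=\int_D\dive(\psi\zeta)\dx-\int_\Omega\dive\zeta\dx=O\big(\cc^{\frac N{N-1}}+\cc^{\frac12+\frac N{2N-2}}\big)=O(\e\sqrt\cc).
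\]

\emph{Step 3: conclusion.} Green's formula and \eqref{EL}, tested with $u_if$, give
\[
L_i(f)=\int_D(Vu_i+2\nabla V\cdot\nabla u_i)f\dx+\int_{\partial K}\chi f\,\partial_\nu u_i\ds.
\]
Thus $|L_i(f)|\lesssim\e\,q_D(f)^{1/2}$ by \eqref{mazya}, \eqref{V} and \eqref{flux}. Testing \eqref{EL} with $w=u_iu_j$, we also find
\[
\frac{L_i(\chi u_j)+L_j(\chi u_i)}2-\int w\,{\rm d}\mu_K=-\int_D(V^2w+V\nabla V\cdot\nabla w)\dx+\frac12\int_{\partial K}\chi^2\partial_\nu w\ds.
\]
The right-hand side is $O(\e\sqrt\cc)$, and the result follows from Lemma \ref{l:abs}(b).
\end{proof}

\section{Level set analysis of the ground state}\label{s:level}
From now on $\alpha\ge\alpha_0$, $|D|=|B|$ and $\la=\la_1(B,\alpha)$. We assume that $\delta$ is small and, excluding the trivial case, positive. The constants in $\lesssim$ depend only on $N$ and $\alpha_0$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We set $\tr a:=\min\{|a|,1\}$.

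Let $u\ge0$ be a normalized first eigenfunction of $D$. Let $v$ be the positive normalized ground state of $B$, continued to a radial solution of $\Delta v+\la v=0$ in $\R^N$. We identify radial functions with their profiles. The aim of this section is the following estimate.

\begin{proposition}\label{p:strong}
After a translation of $D$,
\begin{gather}
\|u-v\|_{H^1(D)}^2+\int_{D\setminus B}\tr{|x|-1}^2\dx+\alpha\int_{\partial D}u^2\tr{x-\nu}^2\ds\lesssim\delta,\label{S1}\\
\|u^2-v^21_B\|_1\lesssim\sqrt\delta,\label{S2}\\
\Big|\int_Du^2F\dx-\int_Bv^2F\dx\Big|\lesssim\|F\|_{W^{1,\infty}(\R^N)}\,\delta\quad\text{for every radial }F.\label{S3}
\end{gather}
\end{proposition}

The use of quantitative isoperimetry on level sets goes back to Hansen and Nadirashvili \cite{HN}. To lose no power of $\delta$, we use it on all the outer level sets at once, and show that their centres almost coincide.

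\subsection{The deficit identity}
The function $v$ and its first two derivatives are bounded in $\R^N$, uniformly in $\alpha$. The product formula for Bessel functions reads $v(r)=v(0)\prod_j(1-r^2/z_j^2)$. Here $1<z:=z_1\lesssim1$, $v(0)\asymp1$, and the ratios $z_j/z$ depend only on $N$. Let
\[
\vp(r):=-\frac{v'(r)}{v(r)}=\sum_j\frac{2r}{z_j^2-r^2}\asymp\frac r{z-r},\qquad0\le r\le1.
\]
Since $\vp(1)=\alpha$, we have $z-1\asymp1/\alpha$. With $s=1-r$, it follows that
\begin{equation}\label{ball}
v\asymp s+\frac1\alpha,\qquad-v'\asymp r,\qquad\vp'\gtrsim1,\qquad\alpha-\vp\gtrsim\frac{\alpha s}v\gtrsim\alpha s\vp\qquad\text{on }[0,1].
\end{equation}
For the lower bound on $\alpha-\vp$ it suffices to keep the first term of the series. The equation for $v$ becomes
\begin{equation}\label{riccati}
\dive\big(\vp(|x|)\,x/|x|\big)=\la+\vp^2\quad\text{in }B.
\end{equation}

Let $T=\|u\|_\infty\lesssim1$. For $0<t<T$, set
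\[
U_t=\{u>t\},\quad S_t=D\cap\{u=t\},\quad\Gamma_t=\partial D\cap\{u>t\},\quad\mu(t)=|U_t|=|B_{r(t)}|,
\]
and let $s(t)=1-r(t)$ and $p(t)=\sigma(\partial B_{r(t)})$. By analyticity, $\nabla u\ne0$ a.e. in $\{u>0\}$. Hence $\mu$ is absolutely continuous, and $-pr'=\int_{S_t}|\nabla u|^{-1}\ds$. For a.e. $t$ the set $U_t$ has finite perimeter, and its reduced boundary $\partial^*U_t$ is $S_t\cup\Gamma_t$ up to a null set. Its outer normal, still denoted by $\nu$, equals $-\nabla u/|\nabla u|$ on $S_t$. Let
\[
d(t):=\sigma(S_t)+\sigma(\Gamma_t)-p(t)\ge0,\qquad\beta(t):=\vp\,d(t)+(\alpha-\vp)\sigma(\Gamma_t)\ge0.
\]
In functions of $t$, it is understood that $\vp,v,v'$ are evaluated at $r(t)$. On $D$ we set $r_u=r\circ u$, with $r_u=1$ where $u=0$, and $\vp_u=\vp(r_u)$. The function $r_u$ on $U_t$ is equimeasurable with $|x|$ on $B_{r(t)}$. So integrating \eqref{riccati} gives
\begin{equation}\label{radial}
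\vp p=\la\mu+\int_{U_t}\vp_u^2\dx.
\end{equation}
We insert this in $\beta=\vp\sigma(S_t)+\alpha\sigma(\Gamma_t)-\vp p$, multiply by $2t$ and use the coarea formula. For $0\le\tau<T$ we obtain
\begin{multline}\label{trunc}
\int_{U_\tau}(|\nabla u|-u\vp_u)^2\dx+\int_\tau^T2t\beta\dt\\
=\int_{U_\tau}\big(|\nabla u|^2-\la(u^2-\tau^2)+\tau^2\vp_u^2\big)\dx+\alpha\int_{\Gamma_\tau}(u^2-\tau^2)\ds.
\end{multline}
The case $\tau=0$ is the argument of Bossel and Daners with its remainders retained:
\begin{equation}\label{deficit}
\int_D(|\nabla u|-u\vp_u)^2\dx+\int_0^T2t\beta\dt=\delta.
\end{equation}

\subsection{The distribution of $u$}
Let $u^*$ be the symmetric decreasing rearrangement of $u$, and let $\theta(t):=t/v(r(t))$.

\begin{lemma}\label{l:distr}
There are $0<t_-<t_+<T$ with $s(t_-)\asymp\delta\asymp r(t_+)^N$ such that $\theta\asymp1$ and $|\theta-1|\lesssim\delta/(sr^N)$ on $(t_-,t_+)$. Moreover,
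\begin{equation}\label{distr}
\int_D|u-v(r_u)|\dx+\int_B|u^*-v|\dx+\int_D\big(|\nabla u|-|v'(r_u)|\big)^2\dx\lesssim\delta.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a differential inequality.} With $y=|\nabla u|/u$, define
\begin{gather*}
J(t)=\int_{S_t}(y-\vp)\ds,\qquad G(t)=\int_{U_t}y(y-\vp_u)\dx=\int_t^T\frac{J(\tau)}\tau\dtau,\\
E(t)=\int_{U_t}(y-\vp_u)^2\dx,\qquad e(t)=t\int_{S_t}\frac{(y-\vp)^2}y\ds,\qquad a=t(\beta+E+\delta\mu)+e.
\end{gather*}
By \eqref{deficit}, $\int_0^Ta\dt\le2\delta$. We test the equation of $u$ with $\Theta(u)/u$, where $\Theta$ is Lipschitz and vanishes near $0$. This gives Bossel's formula
\[
(\la+\delta)\mu=\alpha\sigma(\Gamma_t)+\int_{S_t}y\ds-\int_{U_t}y^2\dx\quad\text{for a.e. }t.
\]
Subtracting \eqref{radial}, we get $\delta\mu=\beta+J-2G+E$, that is,
\[
(t^2G)'=2tG-tJ=t(\beta+E-\delta\mu).
\]
Since $G(T)=0$, it follows that $t^2|G|\le2\delta$ and $t|J|\le a+4\delta/t$. On the other hand,
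\[
p|v'|\,t\theta'=t\vp p\,(1+t\vp r')=t\vp p-t\int_{S_t}\frac{\vp^2}y\ds=t\vp\sigma(\Gamma_t)-t\vp d+tJ-e.
\]
Where $s>0$, \eqref{ball} gives $t\vp\sigma(\Gamma_t)\lesssim a/(\alpha s)$ and $1+1/(\alpha s)\asymp v/s$. As $p|v'|\asymp r^N$, we conclude that
\begin{equation}\label{ode}
r^N|\theta'|\lesssim\frac a{\theta s}+\frac\delta{t^2}.
\end{equation}

\emph{Step 2: integration.} Since $\|u\|_2=1$ and $T\lesssim1$, there is a level $t_0\asymp1$ with $1\lesssim r(t_0)\le\frac14$. Let $\theta_0=\theta(t_0)\asymp1$. For a large constant $A$, let $(t_-,t_+)\subset(0,T)$ be the maximal interval containing $t_0$ on which
\[
\theta_0/2<\theta<2\theta_0,\qquad s>A\delta,\qquad r^N>A\delta.
\]
There $t\asymp v\gtrsim s$. Since $r$ is monotone, integrating \eqref{ode} from $t_0$ gives $|\theta-\theta_0|\lesssim\delta/(sr^N)$, with a constant independent of $A$. We fix $A$ so that this forces $|\theta-\theta_0|\le\theta_0/4$. Now $\theta\to0$ as $t\to0$, and $r\to0$ as $t\to T$. Therefore $0<t_-<t_+<T$ and $s(t_-)=r(t_+)^N=A\delta$.

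Let $W=\{t_-<u<t_+\}$, so that $|D\setminus W|\lesssim\delta$. The pointwise bound gives $\int_W(\theta(u)-\theta_0)^2\dx\lesssim\delta$. Fubini's theorem and \eqref{ode} give
\[
\int_W|u-\theta_0v(r_u)|\dx\lesssim\int_{t_-}^{t_0}sv|\theta'|\dt+\int_{t_0}^{t_+}r^N|\theta'|\dt\lesssim\delta.
\]
As $u$ and $v1_B$ are bounded and normalized, $\theta_0=1+O(\delta)$. This proves everything except the last term of \eqref{distr}.

On $W$ that term is controlled by \eqref{deficit}, because $u\vp_u=\theta(u)|v'(r_u)|$. It remains to show that $\int_{D\setminus W}|\nabla u|^2\dx\lesssim\delta$. By \eqref{deficit}, this is true on any part of $D\setminus W$ where $u\vp_u\lesssim1$. That covers $\{u\ge t_+\}$. Since $t_-\asymp\delta+1/\alpha$, it also covers $\{u\le t_-\}$ when $\alpha\delta\le1$. When $\alpha\delta>1$, testing the equation with $\min\{u,t_-\}$ gives $\int_{\{u\le t_-\}}|\nabla u|^2\dx\lesssim t_-\lesssim\delta$.
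\end{proof}

\subsection{A common centre}
For a bounded set $U$ of finite perimeter with $|U|=|B_r|$, $r\le1$, let
\[
Y(U,c)=\int_{U\triangle B_r(c)}\tr{|x-c|-r}\dx,\qquad X(U,c)=Y(U,c)+\int_{\partial^*U}\tr{x-c-r\nu}^2\ds.
\]
Splitting off a shell around $\partial B_r(c)$, and subtracting $F(r)$ from a radial function $F$, we find respectively
\begin{equation}\label{Y}
|U\triangle B_r(c)|\lesssim Y(U,c)^{1/2},\qquad\Big|\int_UF\dx-\int_{B_r}F\dx\Big|\lesssim\|F\|_{W^{1,\infty}}Y(U,0).
\end{equation}
The theorem of Fusco and Julin \cite{FJ} provides $c\in\R^N$ such that
\begin{equation}\label{FJ0}
\int_{\partial^*U}\Big|\nu-\frac{x-c}{|x-c|}\Big|^2\ds\le C_N\,d_U,\qquad d_U:=\sigma(\partial^*U)-\sigma(\partial B_r).
\end{equation}
For this centre,
\begin{equation}\label{FJ}
X(U,c)\lesssim d_U\quad\text{if }\tfrac14\le r\le1.
\end{equation}
Indeed, we may take $c=0$ and $r=1$. By the divergence theorem, the left-hand side of \eqref{FJ0} equals $2d_U+2(N-1)\int_{U\triangle B}|1-|x|^{-1}|\dx$, so $Y\lesssim d_U$. Moreover, with $F=\dive\big(2x/(1+|x|^2)\big)$,
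\[
\int_{\partial^*U}\frac{|x-\nu|^2}{1+|x|^2}\ds=d_U+\int_BF\dx-\int_UF\dx\lesssim d_U+Y.
\]

On $(t_-,t_+)$ we have $t\vp=\theta|v'|\asymp r$. By Lemma \ref{l:distr}, the levels with $\frac14\le r\le\frac12$ fill an interval of length $\asymp1$. By \eqref{deficit}, one of them, say $t_1$, satisfies $d(t_1)\lesssim\delta$; moreover $\int_{t_-}^{t_1}d\dt\lesssim\delta$. We translate $D$ so that $X(U_{t_1},0)\lesssim\delta$, and we write $X(t)=X(U_t,0)$ and $Y(t)=Y(U_t,0)$.

\begin{lemma}\label{l:centre}
For a.e. $t\in(0,t_1)$, $X(t)\lesssim d(t)+\delta$.
\end{lemma}
\begin{proof}
Let $\zeta$ be the nearest point projection onto $\overline{B_3}$, and let $b(t)=|\int_{U_t}\zeta\dx|$. We first check that
\begin{equation}\label{Xb}
X(t)\lesssim d(t)+b(t)^2.
\end{equation}
Since $X\lesssim1+d$, we may assume that $d(t)$ is small. Let $c$ be the centre given by \eqref{FJ} for $U_t$. As $U_{t_1}\subset U_t$, the balls $B_{r(t)}(c)$ and $B_{r(t_1)}$ intersect by \eqref{Y}. Hence $B_{r(t)}(c)\subset B_3$, and so $|c|\lesssim b+\sqrt d$. Moving the centre to $0$ gives $X(t)\lesssim d+|c|\sqrt d+|c|^2$, which proves \eqref{Xb}.

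It remains to show that $b\lesssim\sqrt\delta$. This holds at $t_1$ by \eqref{Y}. Let $t_2\in(t_-,t_1)$ satisfy $s(t_2)=\sqrt\delta$. For $t_2\le t\le t_1$, \eqref{distr} and the coarea formula give
\[
\int_{U_t\setminus U_{t_1}}\zeta\dx=\int_{U_t\setminus U_{t_1}}\zeta\frac{|\nabla u|}{|v'(r_u)|}\dx+O(\sqrt\delta)=\int_t^{t_1}\frac1{|v'|}\int_{S_\tau}\zeta\ds\dtau+O(\sqrt\delta).
\]
Now $\int_{\partial^*U_\tau}\nu\ds=0$ and $|\zeta(x)-r\nu|\lesssim\tr{x-r\nu}$. Using \eqref{Xb}, we get
\[
\Big|\int_{S_\tau}\zeta\ds\Big|\lesssim\sigma(\Gamma_\tau)+\sqrt{X(1+d)}\lesssim\sigma(\Gamma_\tau)+\sqrt d+d+b.
\]
On $(t_2,t_1)$ we have $t(\alpha-\vp)\gtrsim\sqrt\delta$ by \eqref{ball}, so $\int_{t_2}^{t_1}\sigma(\Gamma_\tau)\dtau\lesssim\sqrt\delta$ by \eqref{deficit}. Thus $b(t)\lesssim\sqrt\delta+\int_t^{t_1}b\dtau$, and Gronwall's lemma gives the claim on $[t_2,t_1]$. For $t<t_2$ it follows from $|U_t\setminus U_{t_2}|\lesssim\sqrt\delta$.
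\end{proof}

\begin{proof}[Proof of Proposition \ref{p:strong}]
Let $U=U_{t_1}$. In the first two steps we prove that
\begin{equation}\label{bulk}
\int_D\big(|u-v|^2+|\nabla u-\nabla v|^2+\tr{|x|-r_u}^2\big)\dx\lesssim\delta.
\end{equation}
Since $r_u\le1$, this bounds the first two terms of \eqref{S1}.

\emph{Step 1: the outer region.} Let $\nu=-\nabla u/|\nabla u|$, or any unit vector where $\nabla u=0$. In $D\setminus U$ we have $|v'(r_u)|\asymp1$, hence $1\lesssim|\nabla u|+(|\nabla u|-|v'(r_u)|)^2$. Lemmas \ref{l:distr} and \ref{l:centre} give
\[
\int_{D\setminus U}\tr{x-r_u\nu}^2\dx\lesssim\delta+\int_{t_-}^{t_1}X\dt\lesssim\delta.
\]
Comparing $v$ and $\nabla v$ at the points $x$ and $r_u\nu$, we find
\[
|u-v|+|\nabla u-\nabla v|+\tr{|x|-r_u}\lesssim|u-v(r_u)|+\big||\nabla u|-|v'(r_u)|\big|+\tr{x-r_u\nu}.
\]
Together with \eqref{distr}, this proves \eqref{bulk} on $D\setminus U$.

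\emph{Step 2: the inner region.} Let $\Phi(x)=\vp(\min\{|x|,\frac34\})\,x/|x|$. This field is bounded and Lipschitz uniformly in $\alpha$, and $|\Phi|\le\alpha$. By \eqref{riccati}, $\dive\Phi=\la+|\Phi|^2$ in $B_{3/4}$, while $|U\setminus B_{3/4}|\lesssim Y(t_1)\lesssim\delta$. Integrating $\nabla(u^2-t_1^2)_+\cdot\Phi$ by parts, we get
\[
\int_U|\nabla u+u\Phi|^2\dx\le\int_U\big(|\nabla u|^2-\la(u^2-t_1^2)+t_1^2|\Phi|^2\big)\dx+\alpha\int_{\Gamma_{t_1}}(u^2-t_1^2)\ds+C\delta.
\]
By \eqref{Y}, $\int_U|\Phi|^2\dx=\int_U\vp_u^2\dx+O(\delta)$. So \eqref{trunc} and \eqref{deficit} yield
\[
\int_U|\nabla u+u\Phi|^2\dx\lesssim\delta,\qquad\text{and then}\qquad\int_Uu^2(|\Phi|-\vp_u)^2\dx\lesssim\delta.
\]
In $U$ we have $u\gtrsim1$ and $r_u\le\frac12$. As $\vp'\gtrsim1$, the last inequality bounds $\int_U\tr{|x|-r_u}^2\dx$, and \eqref{distr} then bounds $\int_U|u-v|^2\dx$. Finally, $\nabla u-\nabla v=(\nabla u+u\Phi)-(u-v)\Phi$ in $B_{3/4}$, and $|\nabla u-\nabla v|\lesssim|\nabla u+u\Phi|+1$ elsewhere. This completes the proof of \eqref{bulk}.

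\emph{Step 3: the boundary.} We have $\tr{x-\nu}\le\tr{x-r\nu}+s$, and $\vp s^2\lesssim\alpha-\vp$ by \eqref{ball}. Also $s\ge\frac12$ for $t>t_1$. Writing $\alpha=(\alpha-\vp)+\vp$, we obtain
\[
\alpha\int_{\partial D}u^2\tr{x-\nu}^2\ds=\int_0^T2t\alpha\int_{\Gamma_t}\tr{x-\nu}^2\ds\dt\lesssim\int_0^Tt\beta\dt+\int_0^{t_1}t\vp X\dt.
\]
By \eqref{radial} and \eqref{deficit}, $\int_0^T2t\vp p\dt=\la+\int_Du^2\vp_u^2\dx\lesssim1$. Hence Lemma \ref{l:centre} gives
\begin{equation}\label{intX}
\int_0^{t_1}t\vp X\dt\lesssim\delta,
\end{equation}
and \eqref{S1} is proved.

\emph{Step 4: the moments.} We claim that $\int_0^TtY\dt\lesssim\delta$. The levels below $t_1$ are covered by \eqref{intX}. For the others we use Fubini's theorem. A point $x$ belongs to $U_t\triangle B_{r(t)}$ only if $t$ lies between $u(x)$ and $u^*(x)$, and then $r(t)$ lies between $|x|$ and $r_u(x)$. Therefore
\[
\int_{t_1}^TY\dt\le\int_U|u-u^*|\tr{|x|-r_u}\dx+T\,Y(t_1).
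\]
In $U$ we have $|u-u^*|\lesssim|u-v(r_u)|+\tr{|x|-r_u}+1_B|u^*-v|$, so the claim follows from \eqref{distr} and \eqref{bulk}.

The layer cake formula and \eqref{Y} now give
\[
\|u^2-(u^*)^2\|_1\lesssim\int_0^Tt\sqrt Y\dt\lesssim\sqrt\delta,\qquad\Big|\int_{\R^N}\big(u^2-(u^*)^2\big)F\dx\Big|\lesssim\|F\|_{W^{1,\infty}}\,\delta
\]
for radial $F$. By \eqref{distr}, we may replace $u^*$ with $v1_B$.
\end{proof}

\section{The case of the ball}\label{s:ball}
We keep the notation of Section \ref{s:level} and write $\la_j=\la_j(B,\alpha)$. Constants may now depend on the indices of the eigenvalues. We first rule out spurious eigenvalues, uniformly in $\alpha$.

\begin{lemma}\label{l:gap}
For every $j\ge1$ and $\gamma>0$, we have $\la_j(D,\alpha)\ge\la_j-\gamma$ if $\delta$ is smaller than a constant depending only on $N,\alpha_0,j,\gamma$.
\end{lemma}
\begin{proof}
Suppose that this fails along $(D_n,\alpha_n)$, with deficits tending to $0$ and $\alpha_n\to\bar\alpha\in[\alpha_0,+\infty]$. Let $u_n$ be the ground states, translated as in Proposition \ref{p:strong}. By \eqref{S1} and the volume constraint, $|D_n\triangle B|\to0$.

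Given $O\Subset B$, there is $c>0$ such that $v\ge2c$ in $O$ for all $\alpha\ge\alpha_0$. On $\partial D_n\cap O$ we have $|x-\nu|\ge\operatorname{dist}(O,\partial B)$. Hence \eqref{S1} shows that $\chi_n=\min\{u_n/c,1\}$ satisfies \eqref{H}. For $0<\alpha'<\bar\alpha$, monotonicity and Lemma \ref{l:comp} give $\liminf\la_j(D_n,\alpha_n)\ge\la_j(B,\alpha')$. As $\alpha'\uparrow\bar\alpha$, the right-hand side tends to $\lim\la_j(B,\alpha_n)$, a contradiction.
\end{proof}

We choose an orthonormal basis of eigenfunctions of $B$ of the form $w_j=f(|x|)P(x)$. For each profile $f$, the factor $P$ runs through an $L^2(\partial B)$-orthonormal basis of the homogeneous harmonic polynomials of some degree $\ell$. As is classical for eigenvalue gaps, our trial functions are products of the ground state $u$ with multipliers. The next lemma provides multipliers which do not degenerate as $\alpha\to+\infty$.

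\begin{lemma}\label{l:g}
The quotient $w_j/v$ extends from $B$ to a function $g_j$, equal to $P$ times a radial factor depending only on $f$ and $\ell$, such that
\[
\|g_j\|_{W^{2,\infty}(\R^N)}\lesssim1,\qquad\partial_rg_j=0\text{ on }\partial B,\qquad|(\Delta+\la_j)(vg_j)|\lesssim\tr{(|x|-1)_+}.
\]
\end{lemma}
\begin{proof}
We have $\ell(\ell+N-2)\le\la_j\lesssim1$. The Bessel formula for $f$ therefore extends $w_j$ to a solution of $\Delta w_j+\la_jw_j=0$ in $\R^N$, with locally uniform bounds on all derivatives.

Let $F=r^\ell f$ and $\mathcal W=r^{N-1}(F'v-Fv')$. The boundary conditions give $\mathcal W(1)=0$, and $|F|+|v|\lesssim1/\alpha\asymp z-1$ on $[1,z]$. Since
\[
\mathcal W'=r^{N-1}\big(\ell(\ell+N-2)r^{-2}+\la-\la_j\big)Fv,\qquad v(z)=0,\qquad|v'(z)|\asymp1,
\]
we obtain $|f(z)|\lesssim(z-1)^3$. Thus
\[
\tilde w=\Big(f(|x|)-\frac{f(z)}{(z-1)^3}(|x|-1)_+^3\Big)P(x)
\]
is locally bounded in $W^{3,\infty}$, uniformly in $\alpha$. It vanishes on $\partial B_z$, and $|(\Delta+\la_j)\tilde w|\lesssim(|x|-1)_+$ on bounded sets.

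Write $z_2=(1+3c)z$. Division by the simple zero of $v$ costs one derivative, so $\tilde w/v$ is uniformly bounded in $W^{2,\infty}(B_{(1+2c)z})$. We obtain $g_j$ by multiplying it by a radial cut-off which is supported in that ball and equals $1$ on $B_{(1+c)z}$. The Neumann condition is the identity $\mathcal W(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ball}]
The numbers $\la_j$ lie between the Neumann and the Dirichlet eigenvalues of $B$. Hence there is $m_0=m_0(N,k)$ such that, for every $\alpha$, some $m\in\{k+1,\dots,m_0\}$ satisfies $\la_{m+1}-\la_m\ge1/m_0$. We apply Lemma \ref{l:abs} to the functions $ug_j$ and the numbers $\la_j+\delta$, $j\le m$, with $\e=C\sqrt\delta$. The gap condition holds by Lemma \ref{l:gap}, and \eqref{S2} gives $(ug_i,ug_j)=\delta_{ij}+O(\sqrt\delta)$.

Testing the equation of $u$ with $g_jf$ and integrating by parts, we find
\begin{align*}
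L_j(f)&:=q_D(ug_j,f)-(\la_j+\delta)(ug_j,f)\\
&=-\int_D\big[2\nabla u\cdot\nabla g_j+u\big(\Delta g_j+(\la_j-\la)g_j\big)\big]f\dx+\int_{\partial D}uf\,\partial_\nu g_j\ds.
\end{align*}
If $u$ is replaced with $v$, the square bracket becomes $(\Delta+\la_j)(vg_j)$. By \eqref{S1} and Lemma \ref{l:g}, the bracket is therefore $O(\sqrt\delta)$ in $L^2(D)$. For $x\in\partial D$, the Neumann condition at the point $\nu=\nu(x)\in\partial B$ gives
\[
|\partial_\nu g_j(x)|=|(\nabla g_j(x)-\nabla g_j(\nu))\cdot\nu|\lesssim\tr{x-\nu}.
\]
Using \eqref{S1} and \eqref{mazya}, we conclude that $|L_j(f)|\lesssim\sqrt\delta\,q_D(f)^{1/2}$. Now \eqref{half} follows from Lemma \ref{l:abs}(a).

To prove \eqref{linear}, we may assume that $\la_k<\la_{k+1}$. Testing the equation of $u$ with $ug_j^2$ gives
\[
\sum_{j=1}^kL_j(ug_j)=\int_Du^2F\dx,\qquad F:=\sum_{j=1}^k\big(|\nabla g_j|^2-(\la_j-\la)g_j^2\big).
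\]
The same computation on $B$ shows that $\int_Bv^2F\dx=0$. The sum runs over complete spaces of spherical harmonics, so $F$ is radial, and $\|F\|_{W^{1,\infty}}\lesssim1$. Thus $\int_Du^2F\dx=O(\delta)$ by \eqref{S3}, and Lemma \ref{l:abs}(c) gives \eqref{linear}.
\end{proof}

\begin{remark}\label{r:sharp}
Both exponents are optimal for each fixed $\alpha>0$. Let $D_\e$ be the image of $B$ under $\operatorname{diag}(e^\e,e^{-\e},1,\dots,1)$, so that $\E(D_\e)=O(\e^2)$. For $\la_1$ we may take $h$ constant in Theorem \ref{t:had}, and hence $\delta=O(\e^2)$. The second eigenspace of $B$ consists of the functions $f(|x|)\,x\cdot e$ with $e\in\R^N$, and \eqref{h} reads
\[
h_{ij}=f(1)^2(\delta_{ij}-\kappa x_ix_j),\qquad\kappa=1+\la_2+\alpha^2-(N-1)\alpha.
\]
By \eqref{riccati}, $\kappa>\vp'(1)>0$. Since $\int_{\partial B}(x_1^2-x_2^2)x_1^2\ds>0$, Theorem \ref{t:had} gives $\la_2(D_\e)\le\la_2-c\e$ for some $c>0$ and small $\e>0$.

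Next, remove $\overline{B_\e}$ from $B$ and restore the volume by a dilation of ratio $1+O(\e^N)$. By Theorem \ref{t:holes}, $\delta$ and the variation of each simple eigenvalue are of exact order $\e^{N-1}$, because the corresponding eigenfunctions are radial and do not vanish at $0$.
\end{remark}

\appendix
\section{}\label{s:app}
The following is a version of the lemma on small eigenvalues of Colin de Verdi\`ere \cite{CdV}, which plays the same role in \cite{Courtois,FLO,FRS}.

\begin{lemma}\label{l:abs}
Let $q$ be a closed nonnegative form with compact resolvent and eigenvalues $\Lambda_1\le\Lambda_2\le\dots$. Let $0<\la_1\le\dots\le\la_m\le A$ satisfy $\Lambda_{m+1}\ge\la_m+1/A$. Given $f_1,\dots,f_m$ in the form domain, set
\[
L_i(f)=q(f_i,f)-\la_i(f_i,f),\qquad M_{ij}=\tfrac12\big(L_i(f_j)+L_j(f_i)\big).
\]
Assume that $|(f_i,f_j)-\delta_{ij}|\le\e$ and $|L_i(f)|\le\e\,q(f)^{1/2}$ for all $i,j,f$, with $\e$ small in terms of $m$ and $A$. Then, with $C=C(m,A)$:
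\begin{enumerate}[\rm(a)]
\item $|\Lambda_j-\la_j|\le C\e$ for $j\le m$;
\item if $\la_k=\dots=\la_m$, and either $k=1$ or $\la_k-\la_{k-1}\ge1/A$, then the numbers $\Lambda_l-\la_k$, $k\le l\le m$, differ by at most $C\e^2$ from the ordered eigenvalues of $(M_{ij})_{k\le i,j\le m}$;
\item $(\la_{k+1}-\la_k)\,\big|\sum_{j\le k}(\Lambda_j-\la_j-M_{jj})\big|\le C\e^2$ for $k<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assumptions give $q(f_i)\le C$ and $M=O(\e)$. Let $\Pi$ be the projection onto the first $m$ eigenvectors, and let $f_i^\perp=f_i-\Pi f_i$. Then
\[
(1-\la_m/\Lambda_{m+1})\,q(f_i^\perp)\le L_i(f_i^\perp)\le\e\,q(f_i^\perp)^{1/2},
\]
so $q(f_i^\perp)+\|f_i^\perp\|^2\le C\e^2$.

Let $\mathsf L=\operatorname{diag}(\la_i)$, and let $I+\mathsf E$ be the Gram matrix of the $f_i$. Their energy matrix is $\mathsf L+M+\frac12(\mathsf{LE}+\mathsf{EL})$. The two matrices change by $O(\e^2)$ when the $f_i$ are replaced with the basis $\{\Pi f_i\}$ of the range of $\Pi$. Multiplying on both sides by $(I+\mathsf E)^{-1/2}$, we see that $\Lambda_1,\dots,\Lambda_m$ are the eigenvalues of $\mathsf L+M$ up to $O(\e^2)$. This proves (a).

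Now split the indices into two blocks at a gap of size $\gamma\ge C_1\e$ between consecutive $\la_i$, with $C_1$ large. Let $\mathsf S_{ij}=M_{ij}/(\la_j-\la_i)$ if $i,j$ lie in different blocks, and $\mathsf S_{ij}=0$ otherwise. Then $\mathsf S$ is antisymmetric, and $e^{-\mathsf S}(\mathsf L+M)e^{\mathsf S}$ differs by $O(\e^2/\gamma)$ from the block diagonal part of $\mathsf L+M$. The spectrum of the first block lies below that of the second. This gives (b), and also (c) when $\la_{k+1}-\la_k\ge C_1\e$. In the remaining case, (c) follows from (a).
\end{proof}

\end{document}
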